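# Re-entrant Multistability and Arbitrary Transition Patterns of Basin Stability in Power-grid Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the swing equation indicate that the basin stability $B$ of a power-grid node can fall when the coupling strength $K$ is raised. We prove that it can, and that the effect is stronger than the simulations suggest. In a three-node chain with one strong, heavily loaded line, $B$ equals exactly one on a range of $K$, drops to an explicit lower level, and then returns to one. The synchronous state stays linearly stable throughout, and we determine both transition points asymptotically. The same pattern occurs in stars with identical lines, and it cannot occur with two nodes. Larger grids with identical lines admit any number of peaks: for any two disjoint compact sets of coupling strengths, there is a grid with $B=1$ on the first and $B$ arbitrarily small on the second.

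## 1. Introduction

A power grid must return to synchrony after large local disturbances. This ability is commonly measured by the basin stability $B$, the probability of recovery after a random perturbation of one node [1, 2]. A node attached to an infinite busbar has $B=1$ for all coupling strengths $K$ above a threshold [2], and it is tempting to expect the same of a network.

Kim, Lee and Holme [3] found numerically that $B(K)$ need not be monotonic. Kim, Lee, Davidsen and Son [4] observed peaks of $B$ in grids with as few as three nodes, and traced one peak to bifurcations of unsynchronized limit cycles. On that peak $B$ is close to one, although a further limit cycle survives. They suggested that the dimension of the system matters and called for a rigorous treatment.

Later work includes simulations of larger grids [5] and of lossy lines, where stronger coupling can create solitary states [6]. Munyayev *et al.* [7] analyzed the local instability of solitary states through parametric resonance. Niehues *et al.* [8] derived an approximate equation for solitary states in resonance with network modes, and left the estimation of their basins open. Rigorous estimates such as [9] give subsets of the synchronous basin, so they cannot show that it shrinks. Studies of Braess's paradox [10, 11] concern the loss of the synchronous state itself when individual lines are changed. We know of no proof that $B$ can decrease when all lines are strengthened together.

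In this study, we give such a proof and go beyond the observed phenomenon in two ways. First, we show that *complete* recovery, $B=1$, can be lost as $K$ grows. Three nodes are necessary and sufficient for this, and we compute the position and depth of the drop (Theorem 1). Second, we show that grids with identical lines and identical damping can have any number of peaks, at prescribed positions, separated by drops almost to zero (Theorem 2 and its corollary).

Section 2 sets up the model. Section 3 contains the results and their proofs, and section 4 discusses their scope.

## 2. Power-grid Dynamics

### 2.1. Synchronization in Power Grids

We consider nodes $i=0,\dots,n$ obeying the swing equation
$$
\ddot\theta_i=P_i-\alpha\dot\theta_i-K\sum_j a_{ij}\sin(\theta_i-\theta_j),\qquad \sum_iP_i=0, \tag{1}
$$
with $\alpha>0$. The powers $P_i$ and the relative capacities $a_{ij}=a_{ji}\ge0$ stay fixed while $K$ varies. A grid is *uniform* if all $a_{ij}\in\{0,1\}$, as in the simulations of [4].

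The perturbed node is node $0$, with $P_0=P>0$; reversing all signs covers a consumer. We call the other $n$ nodes the *core*. As in [8], we separate the motion of node $0$ from the deformation of the core.

Let $\sigma$ be the mean phase of the core. Choose constant reference phases $\bar\theta_j$ with zero sum, and write $\theta_j=\sigma+\bar\theta_j+z_j$ for $j\ge1$, so that $\sum_j z_j=0$. Let $\varphi$ be $\theta_0-\sigma$ minus a constant to be chosen. With $\Delta_{ij}=\bar\theta_i-\bar\theta_j$, put
$$
U(z)=K\sum_{1\le i<j}a_{ij}\big[\cos\Delta_{ij}-\cos(\Delta_{ij}+z_i-z_j)-(z_i-z_j)\sin\Delta_{ij}\big],
$$
$$
F=P-K\sum_{j\ge1}a_{0j}\sin(\theta_0-\theta_j),\qquad
q_i=P_i-K\sum_{j\ge1}a_{ij}\sin\Delta_{ij}+Ka_{0i}\sin(\theta_0-\theta_i).
$$
Since $\sum_{i\ge1}q_i=-F$, equation (1) gives exactly
$$
\ddot\varphi+\alpha\dot\varphi=\Big(1+\frac1n\Big)F,\qquad \ddot z+\alpha\dot z+\nabla U(z)=\Pi q, \tag{2}
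$$
where $\Pi$ is the orthogonal projection onto vectors with zero sum.

### 2.2. Synchronization Stability of Power Grids

Starting from a synchronous state, that is, an equilibrium of (1), we replace $(\theta_0,\dot\theta_0)$ by a uniformly random point of the window $[-\pi,\pi)\times[-W,W]$. The grid *recovers* if $\dot\theta_i\to0$ for all $i$, and $B(K)$ is the probability of recovery. This is the quantity estimated in [4], where $\alpha=0.1$ and $W=100$. We set $B=0$ if no synchronous state exists. In the coordinates of (2), the perturbation leaves $z$ and $\dot z=0$ unchanged and makes $(\varphi \bmod 2\pi,\dot\varphi)$ uniform on the window.

The potential of the grid is
$$
\mathcal V=-\sum_iP_i\theta_i-K\sum_{i<j}a_{ij}\cos(\theta_i-\theta_j).
$$
A synchronous state is linearly stable if the Hessian of $\mathcal V$ is positive definite modulo common rotations. We use two further facts.

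**(R)** *If $z$ is bounded and $\varphi$ is bounded above, the grid recovers.*

Indeed, $\sum_iP_i\theta_i=\sum_iP_i(\theta_i-\sigma)$ is then bounded above, so $\mathcal V$ is bounded below. The energy $\frac12\sum_i\dot\theta_i^2+\mathcal V$ has derivative $-\alpha\sum_i\dot\theta_i^2$, so each $\dot\theta_i$ is square integrable. By (1), $\dot\theta_i$ and $\ddot\theta_i$ are bounded. Hence $\dot\theta_i\to0$.

**(S)** *Suppose that a solution of a smooth autonomous system tends to an exponentially stable equilibrium or cycle, and fix a neighborhood of that attractor. Under any forcing that is sufficiently small uniformly in time, the solution with the same initial state eventually stays in that neighborhood.*

This follows from continuous dependence on a finite time interval and the total stability theorem [12].

## 3. Results

### 3.1. The Ordinary Pattern: A Single Threshold

Consider $\ddot\varphi+\alpha\dot\varphi=G(\varphi)$, where $G$ is smooth and $2\pi$-periodic with exactly two zeros per period, both simple. Put $y=\dot\varphi$ and let $(\varphi_s,0)$ be a saddle.

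- We call $G$ *locking* if the stable separatrix entering $(\varphi_s,0)$ from above is a graph $y=Y(\varphi)>0$ over $[\varphi_s-2\pi,\varphi_s)$.
- We call $G$ *running* if the unstable separatrix leaving $(\varphi_s-2\pi,0)$ upward is a graph $y=Y(\varphi)>0$ over $(\varphi_s-2\pi,\varphi_s]$.

The infinite busbar model is
$$
\ddot\varphi+\alpha\dot\varphi=p-\kappa\sin\varphi,\qquad 0<p<\kappa, \tag{3}
$$
and we denote its basin stability by $b_p(\kappa)$. Its phase portrait is classical [13–15]. There is a continuous function $p_c(\kappa)\in(0,\kappa]$ with the following properties.

- If $p<p_c$, the force is locking and every solution tends to an equilibrium.
- If $p=p_c$, a homoclinic loop winds around the cylinder. Almost every state below the loop tends to the sink, and the states above it rotate forever.
- If $p>p_c$, the force is running. Almost every state tends to the sink or to an exponentially stable rotating cycle in $y>0$.
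- One has $p_c<\kappa$ exactly when $\alpha<a_*\sqrt\kappa$, where $a_*\approx1.19$. Moreover $p_c\sim4\alpha\sqrt\kappa/\pi$ as $\kappa\to\infty$.

Suppose $p=p_c<\kappa$. Write $Q(\varphi)=p-\kappa\sin\varphi$, and let $\varphi_*(t)$ be the loop, with graph $y=Y_*(\varphi)$. For a smooth periodic $h$, define
$$
M[h]=\int_{-\infty}^\infty e^{\alpha t}\dot\varphi_*\,h(\varphi_*)\,dt .
$$
By the planar Melnikov formula [16], the height of the unstable separatrix above the stable one for the force $Q+\eta h$ is a positive constant times $\eta M[h]$, up to $O(\eta^2)$. Thus, for small $\eta>0$,
$$
Q+\eta h\ \text{ is locking if } M[h]<0,\quad\text{and running if } M[h]>0. \tag{4}
$$
In the running case, the unstable separatrix over one period converges uniformly to the loop as $\eta\to0$.

We need the signs of two such integrals. The stable eigenvalue of the saddle is less than $-\alpha$, so all boundary terms below vanish. Integration by parts gives
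$$
J:=-M[QQ']=\frac\alpha2\int e^{\alpha t}Q(\varphi_*)^2\,dt>0 \tag{5}
$$
and $M[\sin]=\alpha\int e^{\alpha t}(\cos\varphi_*-\cos\varphi_s)\,dt$. Since $e^{\alpha t}Q(\varphi_*)$ is the derivative of $e^{\alpha t}\dot\varphi_*$, we also have $\int e^{\alpha t}(\sin\varphi_*-\sin\varphi_s)\,dt=0$. The identity
$$
\cos\varphi_s(\cos\varphi-\cos\varphi_s)+\sin\varphi_s(\sin\varphi-\sin\varphi_s)=\cos(\varphi-\varphi_s)-1,
$$
together with $\cos\varphi_s<0$, then yields
$$
I:=M[\sin]=\frac{\alpha}{|\cos\varphi_s|}\int e^{\alpha t}\big[1-\cos(\varphi_*-\varphi_s)\big]dt>0. \tag{6}
$$

Consequently $dp_c/d\kappa=I/M[1]>0$ wherever $p_c<\kappa$, and $p_c$ is strictly increasing everywhere. Let $\kappa_c(p)$ be its inverse. Then $\kappa_c(p)>p$ exactly when $\alpha<a_*\sqrt p$.

In that case, integrating $Y_*Y_*'=Q-\alpha Y_*$ over a period shows that the loop has mean height $p/\alpha$. The basin stability at the threshold is therefore
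$$
b_*:=b_p(\kappa_c)=\frac12+\frac1{4\pi W}\int_{\varphi_s-2\pi}^{\varphi_s}\min(W,Y_*)\,d\varphi\ \le\ \frac12+\frac{p}{2\alpha W}, \tag{7}
$$
with equality when the loop fits in the window. Since $Y_*$ vanishes at the saddle, $b_*<1$ for every $W$. Likewise $b_p(\kappa)<1$ for $p<\kappa<\kappa_c$, because the states above the unstable separatrix never recover.

These classical facts settle the two-node grid. With $a_{01}=1$, the phase difference obeys (3) with $p=2P$ and $\kappa=2K$, and the sum of the frequencies decays. Hence, for $K>P$, **a two-node grid has $B=1$ if and only if $K>\kappa_c(2P)/2$**. For weak damping this threshold is approximately $\pi^2P^2/(8\alpha^2)$, in agreement with the values $278$ and $494$ reported in [4].

### 3.2. Emergence of a Nonmonotonic Transition Pattern

We now attach node $0$ as a dead end to core node $1$, with $a_{01}=1$. We consider two families of grids, each with a large parameter $w$ and a load parameter $K_0$.

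**(a) Grids with a loaded bridge.** The core is any fixed connected graph containing a bridge, that is, a line whose removal disconnects it. All core lines have $a_{ij}=w$. The end of the bridge on the side of node $1$ produces $wK_0$, and the other end consumes $wK_0$. In addition, node $1$ consumes $P$. Let $\rho$ be the fraction of core nodes beyond the bridge, and let $\mu=1+1/n$.

The smallest example is the three-node chain with line capacities $K$ and $wK$ and powers $(P,\ wK_0-P,\ -wK_0)$. It has $\rho=1/2$ and $\mu=3/2$.

**(b) Uniform stars.** The hub is node $1$, with $P_1=wK_0-P$. Besides node $0$ it has $w$ leaves, each consuming $K_0$. All lines have capacity $K$. Here we put $\rho=\mu=1$.

In both families, let $p=\mu P$ and assume $\alpha<a_*\sqrt p$. With $I$ and $J$ evaluated at $(p,\kappa_c(p))$, define
$$
K_c=\frac{\kappa_c(p)}{\mu},\qquad c=\frac{\rho^2J}{\mu^2I\sqrt{2K_c}}>0 .
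$$
Fix $\lambda>3(c/2)^{2/3}$. The convex function $x+c/\sqrt x$ has minimum $3(c/2)^{2/3}$, so the equation
$$
x+\frac{c}{\sqrt x}=\lambda \tag{8}
$$
has exactly two positive roots $x_1<x_2$. We fix the load and parametrize the coupling strength by
$$
K_0=K_c-\lambda w^{-2/3},\qquad K=K_0+x\,w^{-2/3}. \tag{9}
$$
For given $w$ the grid is fixed, and varying $x$ changes only $K$.

No synchronous state exists for $x<0$, because the loaded lines cannot carry their power. For $x>0$ and large $w$ we have $K>P$, and there is a synchronous state with angle $\arcsin(P/K)$ across the dead-end line, $\arcsin(K_0/K)$ across each loaded line, and zero across the others. It is linearly stable, since all these angles are below $\pi/2$. We measure $B$ from this state.

**Theorem 1.** *Fix $\alpha$, $P$, $W$ and $\lambda$ as above, in either family.*

*(i) Let $X$ be a compact subset of $(0,x_1)\cup(x_2,\infty)$. For all sufficiently large $w$ and all $x\in X$, the grid recovers from every perturbation in the window. In particular, $B=1$.*

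*(ii) As $w\to\infty$, $B$ converges to the number $b_*<1$ of (7), uniformly on compact subsets of $(x_1,x_2)$.*

The transition pattern is thus $0\to1\to b_*\to1$. For $\alpha=0.1$, $P=1$ and $W=100$, equation (7) gives $b_*\le0.575$ for the three-node chain and $b_*\le0.55$ for the star. The drop takes place although no line angle grows with $K$ and every line becomes stiffer.

The next two subsections prove the theorem.

### 3.3. Response of the Core

The following estimate does not depend on the dimension of the core.

**Lemma 1.** *Let $\ddot\xi+\alpha\dot\xi+\nabla\tilde U(\xi,t)=r(t)$, where $\tilde U$ and $\nabla\tilde U$ vanish at $\xi=0$. Suppose that on a ball centered at $0$ we have*
$$
D^2\tilde U\ge\Lambda\ge16\alpha^2,\qquad \partial_t\tilde U\le\frac\alpha8\tilde U,
$$
*and that $|r|\le r_0$ while $\xi$ is in the ball. Put $E=\frac12|\dot\xi|^2+\tilde U$. As long as $\xi$ has stayed in the ball,*
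$$
|\xi(t)|\le\Lambda^{-1/2}\Big(2\sqrt{E(0)}\,e^{-\alpha t/8}+8r_0/\alpha\Big).
$$

*Proof.* Convexity gives $\xi\cdot\nabla\tilde U\ge\tilde U\ge\Lambda|\xi|^2/2$. Define
$$
L=\tfrac12\big|\dot\xi+\tfrac\alpha2\xi\big|^2+\tilde U+\tfrac{\alpha^2}8|\xi|^2 .
$$
Since $\Lambda\ge16\alpha^2$, we have $\Lambda|\xi|^2/2\le L\le3E/2$. Differentiating,
$$
\dot L=-\tfrac\alpha2|\dot\xi|^2-\tfrac\alpha2\,\xi\cdot\nabla\tilde U+\partial_t\tilde U+r\cdot\big(\dot\xi+\tfrac\alpha2\xi\big)
\le-\tfrac{3\alpha}8E+r_0\sqrt{2L}\le-\tfrac\alpha4L+r_0\sqrt{2L}.
$$
Hence $\sqrt{2L(t)}\le\sqrt{2L(0)}\,e^{-\alpha t/8}+8r_0/\alpha$, which gives the claim. ∎

We apply this to the grids of Theorem 1. Put $\varepsilon=w^{-1/3}$. All estimates below are uniform in $t\ge0$, in the perturbation, and in $x$ on compact subsets of $(0,\infty)$.

Take the synchronous phases as reference phases and set $\varphi=\theta_0-\sigma-\bar\theta_1$. Let $e=\Pi(1,0,\dots,0)$. Then
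$$
F=P-K\sin(\varphi-z_1),\qquad \Pi q=-Fe,\qquad z_1=e\cdot z,\qquad z(0)=\dot z(0)=0 .
$$
In family (a) we work on the space of zero-sum vectors. In family (b) the $w$ loaded leaves move identically by uniqueness of solutions, so we work on the line spanned by $e$.

**Stiffness.** The loaded bridge, or the $w$ loaded lines together, have stiffness
$$
w\sqrt{K^2-K_0^2}=\varepsilon^{-2}\sqrt{2K_cx}\,\big(1+O(\varepsilon^2)\big).
$$
On the space just specified, $H=D^2U(0)$ therefore satisfies, for some $c_0>0$,
$$
H\ge c_0\varepsilon^{-2},\qquad \|D^3U\|=O(\varepsilon^{-3}),\qquad e\cdot H^{-1}e=\frac{\rho^2\varepsilon^2}{\sqrt{2K_cx}}+O(\varepsilon^3). \tag{10}
$$

To see the last formula in (a), regard $H$ as the Laplacian of a resistor network. Then $e\cdot H^{-1}e$ is the power dissipated when a unit current enters at node $1$ and a current $1/n$ leaves at every node. The bridge carries the current $\rho$. Every other line has conductance $wK$ and carries at most a unit current, so it contributes $O(\varepsilon^3)$.

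In (b), $z=se$ changes every loaded angle by $s$, and $|e|^2=w/(w+1)$. Hence $e\cdot H^{-1}e=|e|^4/(w\sqrt{K^2-K_0^2})$, as required.

For small $\varepsilon$, (10) implies $D^2U\ge\Lambda:=c_0\varepsilon^{-2}/2$ on the ball $|z|\le2\varepsilon^{3/2}$.

**Static response.** Along the actual solution, put $F_0(t)=P-K\sin\varphi(t)$. Since $F$ is bounded and $|\dot\varphi(0)|\le W$, equation (2) bounds $\dot\varphi$ and $\ddot\varphi$. Thus $F_0$, $\dot F_0$ and $\ddot F_0$ are $O(1)$.

By (10), the map $\zeta\mapsto-H^{-1}[F_0e+\nabla U(\zeta)-H\zeta]$ sends a ball of radius $C\varepsilon^2$ into itself, for a suitable constant $C$, with Lipschitz constant $O(\varepsilon)$. Its fixed point $\zeta(t)$ satisfies
$$
\nabla U(\zeta)=-F_0e,\qquad \zeta=-F_0H^{-1}e+O(\varepsilon^3). \tag{11}
$$
Differentiating the first identity gives
$$
D^2U(\zeta)\,\dot\zeta=-\dot F_0e,\qquad D^2U(\zeta)\,\ddot\zeta=-\ddot F_0e-D^3U(\zeta)[\dot\zeta,\dot\zeta].
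$$
Hence $\dot\zeta$ and $\ddot\zeta$ are $O(\varepsilon^2)$.

**Deviation from the static response.** Let $\xi=z-\zeta$. It obeys the equation of Lemma 1 with
$$
\tilde U(\xi,t)=U(\zeta+\xi)-U(\zeta)-\nabla U(\zeta)\cdot\xi,\qquad r=-(F-F_0)e-\ddot\zeta-\alpha\dot\zeta .
$$
On the ball $|\xi|\le\varepsilon^{3/2}$ we have $r=O(\varepsilon^{3/2})$, because $|F-F_0|\le K|z_1|$. On the same ball,
$$
\partial_t\tilde U=\big[\nabla U(\zeta+\xi)-\nabla U(\zeta)-D^2U(\zeta)\xi\big]\cdot\dot\zeta=O(\varepsilon^{-1}|\xi|^2)=O(\varepsilon)\,\tilde U .
$$
Initially $\xi=-\zeta$ and $\dot\xi=-\dot\zeta$, so $E(0)\le\frac12|\dot\zeta|^2+\zeta\cdot\nabla U(\zeta)=O(\varepsilon^2)$. Lemma 1 gives
$$
|\xi(t)|=O\big(\varepsilon^2e^{-\alpha t/8}+\varepsilon^{5/2}\big). \tag{12}
$$
For small $\varepsilon$ this is less than $\varepsilon^{3/2}$. Therefore $\xi$ never leaves the ball, and (12) holds for all $t\ge0$. In particular, $z=O(\varepsilon^2)$ for all time.

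**Equation for the dead end.** Let $Q=p-\kappa_c\sin\varphi$. Combining (10)–(12) with $F_0=Q/\mu+O(\varepsilon^2)$, we obtain
$$
z_1=-\frac{\varepsilon^2\rho^2}{\mu\sqrt{2K_cx}}\,Q(\varphi)+O\big(\varepsilon^2e^{-\alpha t/8}+\varepsilon^{5/2}\big).
$$
We insert this in $F=P-K\sin\varphi+Kz_1\cos\varphi+O(\varepsilon^4)$. Using $1+1/n=\mu+O(\varepsilon^3)$ and $\mu K=\kappa_c+\mu(x-\lambda)\varepsilon^2$, we find
$$
\ddot\varphi+\alpha\dot\varphi=Q(\varphi)+\varepsilon^2\Big[h_x(\varphi)+O\big(e^{-\alpha t/8}+\varepsilon^{1/2}\big)\Big], \tag{13}
$$
where
$$
h_x=-\mu(x-\lambda)\sin\varphi+\frac{\rho^2}{\mu\sqrt{2K_cx}}\,QQ' .
$$
By (5) and (6),
$$
M[h_x]=-\mu I\Big(x+\frac c{\sqrt x}-\lambda\Big). \tag{14}
$$

Equation (14) displays two competing effects. The term $x$ comes from strengthening the dead-end line, which favors locking. The term $c/\sqrt x$ comes from the softness of the loaded core, which also favors locking. Near the load limit, raising $K$ removes the second benefit faster than it adds to the first.

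### 3.4. Multistability and Splitting of the Homoclinic Loop

To turn the sign of (14) into a statement about all perturbations, we use separatrices as barriers. This is a form of the classical comparison method for pendulum-like systems [17].

**Lemma 2.** *Let $\varphi(t)$ be twice continuously differentiable for $t\ge T$.*

*(a) If $G$ is locking and $\ddot\varphi+\alpha\dot\varphi<G(\varphi)$, then $\varphi$ is bounded above.*

*(b) Let $G$ be running, with unstable separatrix $Y$, and let $\ddot\varphi+\alpha\dot\varphi>G(\varphi)$. Suppose $\dot\varphi(T)>Y(\varphi(T))$, where $\varphi(T)$ is reduced modulo $2\pi$ to $[\varphi_s-2\pi,\varphi_s)$. Then $\varphi\to\infty$ and $\dot\varphi\not\to0$.*

*Proof.* (a) Continue the stable separatrix $Y$ backward. It cannot cross its own translate by $2\pi$, and $Y(\varphi_s-2\pi)>0=Y(\varphi_s)$. It therefore extends to all $\varphi<\varphi_s$, with $Y(\varphi-2\pi)>Y(\varphi)>0$.

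The function $Z=Y^2/2$ satisfies $Z'=G-\alpha Y$. Hence $Z(\varphi-2\pi)-Z(\varphi)$ is decreasing in $\varphi$, and so it is at least $Z(\varphi_s-2\pi)>0$. It follows that $Y\to\infty$ as $\varphi\to-\infty$. After subtracting a multiple of $2\pi$ from $\varphi$, we may assume that the state at time $T$ lies in the region $\{\varphi<\varphi_s,\ y<Y(\varphi)\}$.

At a first contact with the graph, with $\varphi<\varphi_s$, we would have
$$
\frac d{dt}\big[y-Y(\varphi)\big]=\ddot\varphi+\alpha\dot\varphi-G(\varphi)<0,
$$
which is impossible for a contact from below. At a first contact with the corner $(\varphi_s,0)$, at time $t_1$, we would have $\ddot\varphi(t_1)<0$. Just before $t_1$, $y$ would then be positive and of order $t_1-t$, while $Y(\varphi)=O((t_1-t)^2)$. This contradicts $y<Y(\varphi)$. So the state stays in the region.

(b) The same derivative is now positive at a contact, so the state cannot reach the graph from above. It arrives at $\varphi_s$ in finite time, with $y>Y(\varphi_s)>0=Y(\varphi_s-2\pi)$. The argument then repeats on every following period. ∎

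*Proof of Theorem 1.* By compactness, it suffices to treat sequences along which $w\to\infty$ and $x\to\bar x$, with $\bar x$ in the relevant open set. By (14), $M[h_{\bar x}]\neq0$. Choose $\gamma>0$ so small that both $M[h_{\bar x}\pm\gamma]$ have the sign of $M[h_{\bar x}]$.

By (13), there is a time $T$, independent of $w$ and of the perturbation, such that sufficiently far along the sequence
$$
Q+\varepsilon^2(h_{\bar x}-\gamma)<\ddot\varphi+\alpha\dot\varphi<Q+\varepsilon^2(h_{\bar x}+\gamma)\qquad\text{for all }t\ge T. \tag{15}
$$

(i) Here $M[h_{\bar x}]<0$. By (4), the right side of (15) is locking for large $w$. Lemma 2(a) bounds $\varphi$ above for every perturbation. Since $z$ is bounded, (R) gives recovery.

(ii) Here $M[h_{\bar x}]>0$, so the left side of (15) is running for large $w$. Fix an initial state strictly above the loop. The corresponding solution of (3) at $\kappa=\kappa_c$ is still strictly above the loop at time $T$. As $w\to\infty$, the solution of (13) converges to it on $[0,T]$, and the barrier of Lemma 2(b) converges to the loop. For large $w$ that lemma applies, and the grid does not recover.

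For almost every initial state below the loop, the solution of (3) tends to the sink. Equation (13) differs from (3) by $O(\varepsilon^2)$ uniformly in time, so (S) and (R) give recovery for large $w$.

The indicator of recovery thus converges almost everywhere to the indicator of the region below the loop. Dominated convergence gives $B\to b_*$. ∎

### 3.5. Arbitrary Transition Patterns in Uniform Grids

In a meshed grid, node $0$ can be attached to places whose phases differ. Its effective coupling then depends on that difference, which can be made to follow any prescribed function of $K$.

**Theorem 2.** *Fix $\alpha,P,W>0$ with $\alpha<a_*\sqrt P$, an interval $[K_1,K_2]\subset(0,\infty)$, a continuous function $g:[K_1,K_2]\to(P,\infty)$, and $\delta>0$. There is a connected uniform grid with $P_0=P$, and a continuous branch of linearly stable synchronous states on $[K_1,K_2]$, such that*
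$$
B(K)=1\quad\text{if } g(K)\ge\kappa_c(P)+\delta,
$$
$$
|B(K)-b_P(g(K))|<\delta\quad\text{if } g(K)\le\kappa_c(P)-\delta .
$$

*Proof.* **Step 1: a sufficient condition.** We claim that there is $\eta>0$ for which both conclusions hold whenever $z$ stays bounded and
$$
\big|\ddot\varphi+\alpha\dot\varphi-P+g(K)\sin\varphi\big|\le\eta \tag{16}
$$
for all times and all perturbations.

Otherwise there are counterexamples with $\eta\to0$ and $g(K)\to\kappa$, where $\kappa>P$ and $|\kappa-\kappa_c|\ge\delta$. If $\kappa>\kappa_c$, then $P+\gamma-\kappa\sin\varphi$ is locking for small $\gamma>0$. Lemma 2(a) and (R) then give $B=1$ sufficiently far along the sequence.

If $\kappa<\kappa_c$, almost every solution of (3) with $p=P$ tends to the sink or to the rotating cycle. Then (S), (R) and dominated convergence give $B\to b_P(\kappa)$. The same argument applied to (3) itself gives $b_P(g(K))\to b_P(\kappa)$. Both cases contradict the choice of the sequence.

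**Step 2: prescribing a phase difference.** We claim that the finite sums
$$
S(K)=\sum_{k=1}^N\arcsin(f_k/K),\qquad |f_k|\le K_1/2, \tag{17}
$$
are dense in $C[K_1,K_2]$. They form an additive group, and so does their closure. For odd $\ell$ and small $\tau>0$, the group contains the finite difference
$$
\sum_{j=0}^\ell(-1)^{\ell-j}\binom\ell j\arcsin\frac{j\tau}K=c_\ell\,\tau^\ell K^{-\ell}+O(\tau^{\ell+1}),
$$
where $c_\ell=\arcsin^{(\ell)}(0)\ne0$. For real $s$, multiply this by the integer $\lfloor s/(c_\ell\tau^\ell)\rfloor$ and let $\tau\to0$. This shows that the closure contains $sK^{-\ell}$, and hence every odd polynomial in $1/K$. These polynomials are dense by the Weierstrass theorem in the variable $K^{-2}$.

Choose an integer $d$ with $2dK_1>\max g$. Approximate $2\arccos[g(K)/(2dK)]$ by a sum (17) so closely that
$$
\kappa(K):=2dK\cos\frac{S(K)}2
$$
exceeds $P$ and differs from $g(K)$ by less than $\eta/2$ on $[K_1,K_2]$. From now on $d$, $N$ and the $f_k$ are fixed.

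**Step 3: the grid.** The core consists of layers $0,\dots,N$ with $m\ge d$ nodes each, so $n=m(N+1)$. Join every pair of nodes in consecutive layers. Join node $0$ to $d$ nodes of the first layer and $d$ nodes of the last. Give each node of layer $k$ the power
$$
m(f_{k+1}-f_k)-P/n,\qquad f_0=f_{N+1}=0 .
$$
These powers are independent of $K$ and sum to $-P$.

Let the reference phases be constant on each layer and fall by $\arcsin(f_k/K)$ from layer $k-1$ to layer $k$. Then $q_i=-P/n+Ka_{0i}\sin(\theta_0-\theta_i)$, so $|\Pi q|\le K_2\sqrt{2d}$. Measure $\varphi$ from the average of the reference phases of the two end layers. This gives
$$
F=P-\kappa(K)\sin\varphi+O(|z|), \tag{18}
$$
uniformly in $m$ and $K$.

The Laplacian eigenvalues of the core are $m$ times those of a path with $N+1$ nodes, together with eigenvalues equal to $m$ or $2m$. On the ball $|z|\le1/4$, every core angle is less than $\pi/3$ in absolute value. Hence on this ball $D^2U\ge c_1m$ on zero-sum vectors, with $c_1>0$ independent of $m$ and $K$.

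**Step 4: the synchronous state.** Fix $\varphi$. The function $\mathcal V-U$ has first and second derivatives bounded independently of $m$. For large $m$, the Hessian of $\mathcal V$ in $z$ is therefore at least $c_1m/2$ on the ball, and its gradient at $z=0$ is $O(1)$. So $\mathcal V$ has a unique minimizer $z(\varphi,K)=O(1/m)$ in the ball, and implicit differentiation gives $\partial_\varphi z=O(1/m)$.

Along this minimizer,
$$
-\frac{d\mathcal V}{d\varphi}=F=P-\kappa(K)\sin\varphi+O(1/m),
$$
where the error bound also holds for the derivative in $\varphi$. This function has a unique simple zero near $\arcsin(P/\kappa(K))$, which depends continuously on $K$. At that zero $d^2\mathcal V/d\varphi^2>0$. This second derivative is the Schur complement of the positive definite $z$-block of the Hessian. We have thus obtained a continuous branch of linearly stable synchronous states.

**Step 5: the perturbed motion.** After any perturbation of node $0$, we have $\dot z(0)=0$ and
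$$
U(z(0))\le z(0)\cdot\nabla U(z(0))=O(1/m).
$$
Lemma 1, with $\tilde U=U$ and $r=\Pi q$, shows that $z$ never leaves the ball and that $|z(t)|=O(m^{-1/2})$ for all $t$. By (2) and (18), condition (16) holds for large $m$. Step 1 completes the proof. ∎

**Corollary.** *Fix $\alpha,W,\delta>0$ and disjoint compact sets $A_1,A_2\subset(0,\infty)$. There is a uniform grid, with a continuous branch of linearly stable synchronous states on an interval containing both sets, such that $B=1$ on $A_1$ and $B<\delta$ on $A_2$.*

*Proof.* We first show that $b_P(\nu P)\to0$ as $P\to\infty$ and $\nu\downarrow1$. Rescaling time by $\sqrt P$ turns (3) into
$$
\ddot\varphi+\alpha'\dot\varphi=1-\nu\sin\varphi,\qquad \alpha'=\alpha/\sqrt P,
$$
with initial speeds at most $W/\sqrt P$.

For $\nu\le2$ and $\alpha'<1/\sqrt{10}$, the set $D=\{y>0,\ y^2/2-\nu\cos\varphi>3\}$ is forward invariant. Indeed, on its boundary $2\le y^2\le10$, and the derivative of $y^2/2-\nu\cos\varphi$ is $y(1-\alpha'y)>0$. No state in $D$ recovers.

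In the limiting equation $\ddot\varphi=1-\sin\varphi$, every solution starting at rest with $\sin\varphi\ne1$ gains unbounded speed. By continuous dependence, each such initial phase leads into $D$, for all speeds in the window, once $P$ is large and $\nu$ is close to $1$. Dominated convergence gives the claimed limit.

Now fix $P$ large and $\nu\in(1,2)$ such that $b_P(\nu P)<\delta/2$ and $\nu P<\kappa_c(P)-1$. The second condition can be met because $\kappa_c(P)$ grows quadratically. Choose a continuous $g\ge\nu P$ equal to $\kappa_c(P)+1$ on $A_1$ and to $\nu P$ on $A_2$. Theorem 2, with tolerance $\min(1,\delta/2)$, gives the result. ∎

## 4. Summary and discussions

We have proved that strengthening all lines of a lossless power grid together can destroy complete recovery from perturbations of a node, while the synchronous state remains linearly stable. This cannot happen with two nodes, and it does happen with three. In this precise sense, the role of dimension suggested in [4] is confirmed. For a dead end attached to a heavily loaded core, equations (8) and (9) locate both ends of the drop, and equation (7) gives its depth.

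In uniform grids of unrestricted size, the peaks can be arbitrarily numerous, can be placed at will, and can be separated by almost total loss of stability. Verifying $B=1$ at finitely many coupling strengths therefore gives, by itself, no positive lower bound on $B$ at any other coupling strength.

The results have limits. They are asymptotic, and we have not estimated how large $w$ or $m$ must be. The drop in Theorem 1 has width of order $w^{-2/3}$. Our three-node chain has unequal lines, whereas our uniform examples are large. We have not proved the particular peaks seen in the uniform three- and four-node graphlets of [4]. The peak analyzed there was attributed to saddle-node bifurcations of cycles, while our transitions are governed by a homoclinic loop. Those graphlets offer no evident separation of scales, and a proof for them may require validated numerics.
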